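\documentclass{amsart}
\usepackage[numbers]{natbib}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{abstract}
The splitting of the first order $S$-matrix of a Dirac particle in an Aharonov-Bohm (AB) field into two spin channels is extended to every order, and to flux tubes of arbitrary cross section. The $n$-th order amplitude is shown to split into $n+1$ channels, labelled by the number of spin-lowering vertices. These channels are finite at all energies and stand in the ratio of the binomial coefficients. For the ideal flux line they are obtained in closed form. For a tube of radius $R$ and a planar momentum $p$, the radius of convergence of the Born series, in flux quanta, is shown to be $1-\pi^2\kappa/L^3+O(L^{-5})$ as $pR\to0$. Here $L=\ln(1/pR)+\mathrm{const}$, and both this constant and $\kappa$ are given explicitly in terms of the field. No symmetry of the field is assumed.
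\end{abstract}

\title[Dirac Particle in an Aharonov-Bohm Potential]{Dirac Particle in an Aharonov-Bohm Potential: The Structure and Convergence of the S-matrix to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Born approximation for a spinless particle in an Aharonov-Bohm (AB) potential \citep{ahar59} fails at the lowest order \citep{feinberg,corinaldesi}. The magnetic moment of a spin one-half particle removes this failure. For a Dirac particle, agreement with the exact amplitude was found at first order in \cite{vera,shikpak} and at second order in \cite{boz}. Hagen \cite{hagen95} extended the agreement to all orders for a cylindrical shell of flux whose radius is sent to zero, by solving for the lowest partial wave. Rotationally symmetric smeared fluxes were treated perturbatively in \cite{comtet,mashkevich}. The zero radius limit of the exact problem, at real flux, was obtained in \cite{hagen90} and studied rigorously in \cite{tamura03,tamura04}. On the algebraic side, Shikakhwa \cite{shik} wrote the interaction in terms of two spin-flip operators $O^\pm$ and showed that the first order matrix element is a sum of two transitions, one for each operator. The subsequent studies of this spin structure \cite{albeed,albaid} also concern the first order.

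Here the channel structure of \cite{shik} is determined at all orders, for the ideal flux line and for a tube of any shape. Three results are obtained. First, the amplitudes of the spin channels obey an exact binomial law, Eq.~(\ref{binom}). Second, every channel is finite at every order and energy, Eq.~(\ref{limit}), and has the closed form (\ref{closed}) for the ideal line. Third, the Born series of a thin tube converges below one flux quantum and diverges above it, with the precise threshold given by Eq.~(\ref{radius}). The phase shifts to which the series sums in the zero radius limit are the known ones \citep{hagen90,hagen95}. To our knowledge, the binomial law, the order by order results for tubes without symmetry, and the radius of convergence are new. The last of these is fixed by poles at complex flux, which the limit theorems at real flux do not locate.

\section{Formalism}\label{sec2}
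We take the Hamiltonian ($\hbar=c=1$)
\[
H=H_0-e\boldsymbol{\alpha}\cdot\mathbf A,\qquad H_0=\boldsymbol{\alpha}\cdot\mathbf p+\beta m ,
\]
with a static magnetic field parallel to the third axis and independent of $x_3$. As in \cite{shik}, the motion along this axis is suppressed. The operator $\beta\Sigma_3$ is conserved, and we fix its eigenvalue $s=\pm1$. The matrices $\alpha_1,\alpha_2,\Sigma_3,\beta$ then act as $\sigma_1,\sigma_2,\sigma_3,s\sigma_3$.

Let $\Phi\neq0$ be the total flux and $\alpha=-e\Phi/2\pi$, so that $|\alpha|=1$ is one flux quantum. In the Coulomb gauge,
\[
-e\mathbf A=\alpha\,(-\partial_2W,\ \partial_1W).
\]
We write $z=x_1+ix_2=\rho e^{i\varphi}$ and consider two cases. The \emph{ideal line} has $W=\ln\rho$. For a \emph{tube}, the unit of length is the radius $R$ of a disc containing the field, and $W$ is any real Lipschitz function with
\begin{equation}\label{W}
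W=\ln\rho+\re h(z)\quad\text{for }\rho\ge1,\qquad h(\infty)=0,
\end{equation}
where $h$ is holomorphic in a neighbourhood of $|z|\geq1$. Every bounded field of compact support with $\Phi\ne0$ is of this type, $W$ being its normalized logarithmic potential. So is the shell $W=\max(\ln\rho,0)$ of \cite{hagen95}. The field may change sign and need not have any symmetry.

With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, the interaction Hamiltonian is $\alpha V$, where
\begin{equation}\label{V}
V=V^++V^-,\qquad V^+=2i(\bar\partial W)\sigma_-,\qquad V^-=-2i(\partial W)\sigma_+ .
\end{equation}
Thus $V^+$ lowers the spin and $V^-$ raises it. For the ideal line, $V^\pm=O^\pm/\rho$, where $O^\pm=\frac12(\alpha_2\pm i\alpha_1)e^{\pm i\varphi}$ are the operators of \cite{shik}.

The mass can be removed without disturbing this splitting. Let $E>m$ and $k=\sqrt{E^2-m^2}$, so that $k=pR$ for a tube. With $K=\operatorname{diag}(\sqrt{E+sm},\sqrt{E-sm})$ we have
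\[
K(H_0-E)K=k(D_0-k),\qquad KV^\pm K=kV^\pm,\qquad D_0=-2i(\sigma_-\bar\partial+\sigma_+\partial).
\]
Each term of the Born series is therefore equal to the corresponding term for the massless operator $D_0$ at energy $k$, and we work with the latter. Its outgoing Green function $G=(D_0-k-i0)^{-1}$ has the kernel $\frac i4(D_0+k)H^{(1)}_0(k|\mathbf x-\mathbf y|)$, so that
\begin{equation}\label{Gbound}
|G(\mathbf x,\mathbf y)|\le C\big(|\mathbf x-\mathbf y|^{-1}+|\mathbf x-\mathbf y|^{-1/2}\big).
\end{equation}

Partial waves are labelled by $j=\ell+\frac12$. We put
\[
\tau_j=\operatorname{sgn}j,\qquad n_j=|j|-\tfrac12,\qquad \nu_j=n_j+1+\tau_j\alpha .
\]
For a cylinder function $Z$ of argument $k\rho$, the spinors
\begin{equation}\label{waves}
\begin{pmatrix}Z_{\nu_j-1}\,e^{i\ell\varphi}\\ iZ_{\nu_j}\,e^{i(\ell+1)\varphi}\end{pmatrix}\ \ (j>0),\qquad
\begin{pmatrix}iZ_{\nu_j}\,e^{i\ell\varphi}\\ Z_{\nu_j-1}\,e^{i(\ell+1)\varphi}\end{pmatrix}\ \ (j<0)
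\end{equation}
solve the Dirac equation of the ideal line for $\rho>0$ and any complex $\alpha$. We denote them by $\mathcal J^\alpha_j$ for $Z=J$, and by $\mathcal H^\alpha_j$ for the Hankel function $Z=H^{(1)}$, written $H_\nu$ from now on. The free waves are $\phi_j=\mathcal J^0_j$. The addition theorem gives
\begin{equation}\label{add}
G(\mathbf x,\mathbf y)=\frac{ik}4\sum_j\mathcal H_j^0(\mathbf x)\phi_j^\dagger(\mathbf y),\qquad |\mathbf x|>|\mathbf y| .
\end{equation}

We shall use Green's formula in the following form. Let $\Omega$ be a smooth bounded domain containing the origin, with outward normal $\mathbf n$. Suppose that $(D_0+U-k)\psi=0$ in $\Omega$, and that $\psi=\phi_j+\sum_{j'}t_{j'}\mathcal H^0_{j'}+\chi$ on $\partial\Omega$. Then
\[
(D_0-k)(1_\Omega\psi)=-1_\Omega U\psi+i\boldsymbol\sigma\cdot\mathbf n\,\psi\,\delta_{\partial\Omega}.
\]
Applying $G$ to this equation, or pairing it with $\phi_{j'}$, gives
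\begin{align}
\psi+G1_\Omega U\psi&=\phi_j+\mathcal B\chi\quad\text{in }\Omega,\qquad
\mathcal B\chi=i\oint G(\cdot,\mathbf y)\,\boldsymbol\sigma\cdot\mathbf n\,\chi\,ds,\label{green1}\\
\langle\phi_{j'},1_\Omega U\psi\rangle&=\frac{4i}{k}\,t_{j'}+i\oint\phi_{j'}^\dagger\,\boldsymbol\sigma\cdot\mathbf n\,\chi\,ds .\label{green2}
\end{align}
The outgoing waves drop out of (\ref{green1}) by the radiation condition. The factor $4i/k$ comes from the Wronskian $J_\nu H_{\nu-1}-J_{\nu-1}H_\nu=2i/\pi k\rho$.

Finally, Eq.~(\ref{V}) shows that the difference of the two spin-flip operators is a commutator,
\[
V^+-V^-=[W,D_0],
\]
and that it commutes with $W$. If the two operators are given independent complex couplings $a_\pm$, we obtain
\begin{equation}\label{sim}
D_0+a_+V^++a_-V^-=e^{\lambda W}(D_0+\alpha V)e^{-\lambda W},\qquad
\alpha=\frac{a_++a_-}2,\quad\lambda=\frac{a_+-a_-}2 .
\end{equation}
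This is a gauge transformation with a complex parameter. The factors $e^{\pm\lambda W}$ are of the kind introduced by Aharonov and Casher \cite{casher} to construct zero modes.

\section{The $S$-Matrix to All Orders}\label{sec3}
The potential has long range, so the Born integrals need a cutoff. We restrict every vertex to the same region $\Omega_\Lambda=\{W<\ln\Lambda\}$. For large $\Lambda$ its boundary is a nearly circular field line of $\mathbf A$, of radius $\Lambda+O(1)$. The truncated operators $V^\pm_\Lambda$ are again of the form (\ref{V}), with $W$ replaced by $W_\Lambda=\min(W-\ln\Lambda,0)$. Physically, the flux is returned along $\partial\Omega_\Lambda$.

The coefficient of $\alpha^n$ in the Born series is
\begin{equation}\label{born}
S^{(n)}_{j'j}(\Lambda)=(-1)^n\frac{ik}2\big\langle\phi_{j'},V_\Lambda(GV_\Lambda)^{n-1}\phi_j\big\rangle,\qquad n\ge1 .
\end{equation}
Inserting $V_\Lambda=V^+_\Lambda+V^-_\Lambda$ produces $2^n$ terms. Let $S^{(n_+,n_-)}_{j'j}(\Lambda)$ be the sum of those with $n_+$ spin-lowering and $n_-$ spin-raising vertices, where $n_++n_-=n$. These are the $n+1$ \emph{spin channels} of order $n$. For $n=1$ they are the two transitions of \cite{shik}.

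To see that these integrals exist, put $w=\rho^{-1/2}1_{\Omega_\Lambda}$, so that $|V^\pm_\Lambda|\le Cw^2$. For every $\delta>0$, the operator norm on $L^2$ satisfies
\begin{equation}\label{apriori}
\|wGw\|\le C_\delta\Lambda^\delta .
\end{equation}
Indeed, $w\le C\Lambda^{\delta/2}w_\delta$ with $w_\delta=\rho^{-1/2}(1+\rho)^{-\delta/2}$, and $w_\delta Gw_\delta$ is bounded for the following reasons. Where $|\mathbf x|,|\mathbf y|\geq1$, we use Agmon's theorem \citep{agmon} that $(1+\rho)^{-b}G(1+\rho)^{-b}$ is bounded for $b>\frac12$. Where $|\mathbf x|,|\mathbf y|\le2$, we use (\ref{Gbound}) and the Stein-Weiss theorem \citep{stein} that the kernel $|\mathbf x|^{-1/2}|\mathbf x-\mathbf y|^{-1}|\mathbf y|^{-1/2}$ is bounded on $L^2(\mathbb R^2)$. The remaining part of the kernel is square integrable.

Now let $U=a_+V^+_\Lambda+a_-V^-_\Lambda$ with $a_\pm$ small. By (\ref{apriori}), the equation $\psi=\phi_j-GU\psi$ has a unique solution with $w\psi\in L^2$, given by iteration. By (\ref{add}), far from the origin this solution is
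\[
\psi=\phi_j+\tfrac12\sum_{j'}\big(S_\Lambda(a_+,a_-)-1\big)_{j'j}\mathcal H^0_{j'},\qquad
S_\Lambda(a_+,a_-)=1+\sum_{n_++n_-\geq1} a_+^{n_+}a_-^{n_-}S^{(n_+,n_-)}(\Lambda).
\]
Take the solution $\psi$ for equal couplings $(\alpha,\alpha)$. By (\ref{sim}), $e^{\lambda W_\Lambda}\psi$ solves the Dirac equation with couplings $a_\pm=\alpha\pm\lambda$, and it coincides with $\psi$ outside $\Omega_\Lambda$.

For the ideal line we must also check the origin. There $\psi$ is a multiple of $\mathcal J_j^\alpha$, since the second radial solution violates $w\psi\in L^2$. Hence $e^{\lambda W_\Lambda}\psi=O(\rho^{-|\alpha|-|\lambda|})$. For $|\alpha|+|\lambda|<\frac12$ this lies in the required class and produces no boundary term at $\rho=0$.

Eq.~(\ref{green1}), applied on a large disc with $\chi=0$, now identifies $e^{\lambda W_\Lambda}\psi$ with the scattering solution for $(a_+,a_-)$. Therefore $S_\Lambda(a_+,a_-)=S_\Lambda(\alpha,\alpha)$. Comparing the coefficients of $a_+^{n_+}a_-^{n_-}$ gives the first result.

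\emph{For the ideal line and for every tube, at every energy and for every value of the cutoff,}
\begin{equation}\label{binom}
S^{(n_+,n_-)}_{j'j}(\Lambda)=\frac1{2^n}\binom n{n_+}S^{(n)}_{j'j}(\Lambda).
\end{equation}
In particular, the two first order transitions are equal. At any order, the single term in which every vertex lowers the spin determines the whole amplitude.

We next remove the cutoff. Suppose that the uncut equation $(D_0+\alpha V-k)\psi=0$ has solutions that are analytic in $\alpha$ near $0$, with $\rho^{-1/2}\psi$ locally square integrable and
\begin{equation}\label{asym}
\psi=\phi_j+\tfrac12\sum_{j'}\big(S(\alpha)-1\big)_{j'j}\mathcal H^0_{j'}+\chi,\qquad |\chi|\le C\rho^{-3/2}\quad(\rho\ge2),
\end{equation}
uniformly in $\alpha$. This defines the exact matrix $S(\alpha)$. Such solutions are constructed in Section~\ref{sec4}.

Let $\psi_n$, $\chi_n$ and $S_n$ be the Taylor coefficients in $\alpha$. Cauchy's inequality gives $|\chi_n|\le C_n\rho^{-3/2}$. With $\Omega=\Omega_\Lambda$ and $\psi_{-1}=0$, Eqs.~(\ref{green1}) and (\ref{green2}) become
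\[
\psi_n=\delta_{n0}\phi_j-GV_\Lambda\psi_{n-1}+\mathcal B\chi_n,\qquad
(S_n)_{j'j}=-\frac{ik}2\langle\phi_{j'},V_\Lambda\psi_{n-1}\rangle+O(\Lambda^{-1}),
\]
the second for $n\geq1$. If $d$ is the distance to $\partial\Omega_\Lambda$, then (\ref{Gbound}) gives $|\mathcal B\chi_n|\le C_n\Lambda^{-1}\ln(2+1/d)$. Hence $\|w\mathcal B\chi_n\|=O(\Lambda^{-1/2})$. Also $\|w\phi_{j'}\|^2=O(\ln\Lambda)$.

We iterate the first equation and insert it in the second. The term that starts from $\phi_j$ is (\ref{born}). The other $n$ terms start from some $\mathcal B\chi_i$, and by (\ref{apriori}) each is $O(\Lambda^{-1/2+\delta})$ for any $\delta>0$. Together with (\ref{binom}), this is the second result.

\emph{Every spin channel has a finite limit, with no subtraction, and}
\begin{equation}\label{limit}
S^{(n_+,n_-)}_{j'j}(\Lambda)=\frac1{2^n}\binom n{n_+}(S_n)_{j'j}+O(\Lambda^{-1/2+\delta}).
\end{equation}
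\emph{The Born series is thus the Taylor series of $S(\alpha)$.}

\section{The Matrix Elements Using Explicit Wave Functions}\label{sec4}
For the ideal line, $\psi=e^{-i\pi\tau_j\alpha/2}\mathcal J_j^\alpha$ satisfies (\ref{asym}) for $|\alpha|<\frac12$, with $S_{j'j}=\delta_{j'j}e^{-i\pi\tau_j\alpha}$. As $\Lambda\to\infty$, Eq.~(\ref{limit}) therefore gives
\begin{equation}\label{closed}
S^{(n_+,n_-)}_{j'j}=\frac{\delta_{j'j}}{n_+!\,n_-!}\Big(-\frac{i\pi\tau_j}2\Big)^{n_++n_-}.
\end{equation}
The \emph{sum} of two transitions found at first order thus exponentiates into the \emph{product} $e^{-i\pi\tau_ja_+/2}\,e^{-i\pi\tau_ja_-/2}$, with one factor for each of $O^\pm$.

The channels cannot in general be resolved further according to the order of the vertices. For $j>0$,
\[
\langle\phi_j,V^+_\Lambda GV^-_\Lambda\phi_j\rangle
=2\pi^2ik\int_0^\Lambda d\rho\,J_{\ell+1}H_\ell\int_0^\rho d\rho'\,J_\ell J_{\ell+1}
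=-\frac\pi k\ln\Lambda+O(1).
\]
Here we used that the inner integral is $1/2k+O(1/\rho)$, and that the non-oscillating part of $J_{\ell+1}H_\ell$ is $i/\pi k\rho$. By (\ref{closed}), this divergence cancels against the opposite ordering.

We turn to a tube, and first collect two estimates for Hankel functions of complex order. If $\re\nu\ge\delta>0$, with $\im\nu$ and $\xi>0$ bounded, then
\begin{equation}\label{H1}
H_\nu(\xi)=-\frac i\pi\Gamma(\nu)\Big(\frac2\xi\Big)^\nu\,[1+o(1)]
\end{equation}
uniformly as $\xi\to0$ or as $\re\nu\to\infty$. The $o(1)$ is $O(\xi)$ when $\re\nu\ge\frac34$. If $\nu$ lies in a compact subset of $|\re\nu|<1$ and $\xi$ is small, then
\begin{equation}\label{H2}
|H_\nu(\xi)|\le C|\ln\xi|\,\xi^{-|\re\nu|}.
\end{equation}
Both follow from the power series of $J_{\pm\nu}$ and the identity
\begin{equation}\label{HJ}
i\sin(\pi\nu)H_\nu=J_{-\nu}-e^{-i\pi\nu}J_\nu .
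\end{equation}
Outside discs of radius $\frac14$ about the positive integers, the relative error in (\ref{H1}) is $O(\xi^2/|\nu|)+O(|(\xi/2)^{2\nu}/\Gamma(\nu)\Gamma(\nu+1)|)$. Inside them one uses the maximum principle in $\nu$. For (\ref{H2}) one does the same with a disc of radius $1/|\ln\xi|$ about $\nu=0$.

Outside the tube, the term $\re h$ in (\ref{W}) is a pure gauge. The solutions for $\rho>1$ are
\begin{equation}\label{ext}
\psi=e^{-i\alpha\im h}\sum_j\big(c_j\mathcal J^\alpha_j+t_j\mathcal H^\alpha_j\big).
\end{equation}
Let $(u,v)$ be the value of $e^{i\alpha\im h}\psi$ on the unit circle, with Fourier coefficients $u_\ell,v_\ell$. Define two square summable sequences $X,Y$ by
\[
(X_j,iY_j)=(u_\ell,v_{\ell+1})\quad(j>0),\qquad (X_j,iY_j)=(v_{\ell+1},u_\ell)\quad(j<0).
\]
Let $\mathsf J,\mathsf H$ be the diagonal matrices with entries $J_{\nu_j}(k),H_{\nu_j}(k)$, and let $\mathsf J_-,\mathsf H_-$ be those with $\nu_j-1$ in place of $\nu_j$. Then (\ref{waves}) gives
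\begin{equation}\label{out}
X=\mathsf J_-c+qy,\qquad Y=\mathsf Jc+y,\qquad y=\mathsf Ht,\quad q=\mathsf H_-\mathsf H^{-1}.
\end{equation}

In the unit disc we write $\psi=(e^{\alpha W}f,\ e^{-\alpha W}g)$. The Dirac equation becomes
\[
\bar\partial f=\tfrac{ik}2e^{-2\alpha W}g,\qquad \partial g=\tfrac{ik}2e^{2\alpha W}f,
\]
and on the circle $u=e^{\alpha h}f$ and $v=e^{-\alpha\bar h}g$. Let $T$ and $\bar T$ be the integral operators on the disc with kernels $1/\pi(z-z')$ and $1/\pi(\bar z-\bar z')$. They are right inverses of $\bar\partial$ and $\partial$, and map $L^2$ into the Sobolev space $W^{1,2}$. Thus
\begin{equation}\label{fg}
f=f_0+\tfrac{ik}2T[e^{-2\alpha W}g],\qquad g=g_0+\tfrac{ik}2\bar T[e^{2\alpha W}f],
\end{equation}
with $f_0$ holomorphic and $g_0$ antiholomorphic.

On the circle, $h$ and $T[\cdot]$ contain only negative Fourier modes, while $\bar h$ and $\bar T[\cdot]$ contain only positive ones. Let $\Pi_\ge,\Pi_<,\Pi_\le,\Pi_>$ project on the modes of the indicated sign. It follows that
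\begin{equation}\label{RH}
\begin{aligned}
f_0&=\Pi_\ge(e^{-\alpha h}\Pi_\ge u),&\quad \Pi_<u&=\Pi_<(e^{\alpha h}f_0)+\tfrac{ik}2e^{\alpha h}T[e^{-2\alpha W}g],\\
g_0&=\Pi_\le(e^{\alpha\bar h}\Pi_\le v),&\quad \Pi_>v&=\Pi_>(e^{-\alpha\bar h}g_0)+\tfrac{ik}2e^{-\alpha\bar h}\bar T[e^{2\alpha W}f].
\end{aligned}
\end{equation}
The pair $(\Pi_\ge u,\Pi_\le v)$ is $X$, and the pair $(\Pi_<u,\Pi_>v)$ is $iY$. With $\Psi=(f,g)\in L^2$, Eqs.~(\ref{fg}) and (\ref{RH}) therefore take the form
\begin{equation}\label{in}
\Psi=\mathcal EX+k\,\mathcal C\Psi,\qquad Y=N_0X+k\,\mathcal R\Psi .
\end{equation}
All four operators are bounded, independent of $k$ and entire in $\alpha$, and $\mathcal C,\mathcal R$ are compact. Moreover, \emph{$N_0$ connects only opposite signs of $j$}.

Conversely, a solution of (\ref{out}) and (\ref{in}) gives a solution of the Dirac equation in the whole plane. By (\ref{H1}) the series (\ref{ext}) converges for $\rho>1$, and its $L^2$ boundary values agree with those from inside, so no surface term arises. Ellipticity then puts $\psi$ locally in $W^{1,2}$.

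Fix any $k>0$. Hankel functions of integer order have no positive zeros. Together with (\ref{H1}), this shows that $q$ is compact and analytic for small $\alpha$. Eqs.~(\ref{out}) and (\ref{in}) are then a linear system for $(\Psi,y)$ of the form identity plus compact. At $\alpha=0$, a solution of the homogeneous system is a free wave, each partial wave of which is a multiple of both $\phi_j$ and $\mathcal H^0_j$. It therefore vanishes. Hence the system has a unique solution $t=\mathcal T(\alpha)c$, analytic near $\alpha=0$.

It remains to verify (\ref{asym}). Write $H_\nu(\xi)=(2/\pi\xi)^{1/2}e^{i(\xi-\nu\pi/2-\pi/4)}\eta_\nu(\xi)$. For bounded $\nu$ we have $\eta_\nu=1+O(1/\xi)$, and the Bessel recurrence reads $\eta_{\nu+1}=\eta_{\nu-1}+(2i\nu/\xi)\eta_\nu$. Each step increases $\max(|\eta_{\nu}|,|\eta_{\nu-1}|)$ by at most a factor $1+2|\nu|/\xi$. For $\xi=k\rho\ge2k$, summing the increments gives
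\[
|\eta_{\nu_j}-1|+|\eta_{\nu_j-1}-1|\le C|j|^Ck^{-n_j}n_j!/\rho .
\]
On the other hand, $y$ is bounded, so (\ref{H1}) gives $|t_j|\le C|j|^C(k/2)^{n_j}/n_j!$. The product of these two bounds is summable in $j$.

Up to $O(\rho^{-3/2})$, we may therefore replace $\mathcal H_j^\alpha$ by $e^{-i\pi\tau_j\alpha/2}\mathcal H^0_j$ in (\ref{ext}), and drop the factor $e^{-i\alpha\im h}=1+O(1/\rho)$. Choosing $c_{j'}=\delta_{j'j}e^{-i\pi\tau_j\alpha/2}$ gives (\ref{asym}), with
\begin{equation}\label{S}
S(\alpha)=Q\,(1+2\mathcal T)\,Q,\qquad Q=\operatorname{diag}(e^{-i\pi\tau_j\alpha/2}).
\end{equation}
This completes the proof of (\ref{limit}) for all tubes and all energies.

\section{The Radius of Convergence}\label{sec5}
From now on $k=pR$ is small, and the constants do not depend on it. For bounded $\alpha$, Eq.~(\ref{in}) gives
\[
Y=NX,\qquad N=N_0+k\,\mathcal R(1-k\,\mathcal C)^{-1}\mathcal E=N_0+O(k).
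\]
Combining this with (\ref{out}),
\begin{equation}\label{T}
\mathcal T=\mathsf H^{-1}(1-Nq)^{-1}(N\mathsf J_--\mathsf J).
\end{equation}

Let $\alpha$ lie in a compact subset of the strip $|\re\alpha|<1$, and put $\gamma=|\re\alpha|$. Let $\omega$ be the diagonal matrix with entries $\omega_j=\max(1,k^{\tau_j\re\alpha})$. These equal $k^{-\gamma}$ for one sign of $j$ and $1$ for the other. From (\ref{H1}), (\ref{H2}) and the series for $J_\nu$,
\[
|H_{\nu_j}|^{-1}+|J_{\nu_j}|\le Ck^{n_j+1}\omega_j,\qquad
|J_{\nu_j-1}|\le Ck^{n_j}\omega_j,\qquad
|q_j|\le Ck|\ln k|\,\omega_j^2 .
\]
Put $\tilde N=\omega N\omega$ and $\tilde q=\omega^{-1}q\omega^{-1}$. Since $N_0$ connects only opposite signs of $j$,
\[
\|\tilde N\|\le C(k^{-\gamma}+k^{1-2\gamma})\le Ck^{-\gamma},\qquad \|\tilde N\tilde q\|\le Ck^{1-\gamma}|\ln k|\to0 .
\]
Eq.~(\ref{T}) can be written as
\[
\mathcal T=\mathsf H^{-1}\omega^{-1}(1-\tilde N\tilde q)^{-1}(\tilde N\omega^{-1}\mathsf J_--\omega\mathsf J).
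\]
Hence, \emph{for small $k$, $S(\alpha)$ is analytic on any given compact subset of $|\re\alpha|<1$, and there}
\begin{equation}\label{strip}
\big|S_{j'j}(\alpha)-\delta_{j'j}e^{-i\pi\tau_j\alpha}\big|\le Ck^{1-|\re\alpha|}\,k^{n_j+n_{j'}} .
\end{equation}
The right side is summable over $j$ and $j'$, so the estimate also controls the correction to the plane wave amplitude, uniformly in the angles. Cauchy's inequality on the circle $|\alpha|=1/|\ln k|$ shows that \emph{each $n$-th order spin channel of any tube differs from (\ref{closed}) by $O(k|\ln k|^n)$}.

The radius of convergence is thus decided near $\alpha=\pm1$. The reflection $\psi(x_1,x_2)\to\sigma_1\psi(x_1,-x_2)$ reverses $\alpha$ and $j$ and replaces $W$ by its mirror image. It is therefore enough to study $\alpha=-1+\varepsilon$, with $|\varepsilon|\le2\varepsilon_0\le\frac18$.

Here $\nu_{1/2}=\varepsilon$, and the wave $j=\frac12$ must be treated separately. Let $q'$ be $q$ with this entry replaced by zero. By (\ref{H1}), and by (\ref{H2}) for $j=\frac32$,
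\begin{equation}\label{qq}
\|q'\|\le Ck^{3/4}|\ln k|,\qquad q_j=\frac{k\,[1+O(k)]}{2(n_j-\alpha)}\quad(j<0).
\end{equation}
For $j\neq\frac12$, Eq.~(\ref{out}) reads $X_j=q_jY_j+(J_{\nu_j-1}-q_jJ_{\nu_j})c_j$. Since $1-Nq'$ is invertible, these waves can be eliminated from $Y=NX$. What remains is the single equation
\begin{equation}\label{one}
(H_\varepsilon-\mu H_{\varepsilon-1})\,t_{1/2}=-(J_\varepsilon-\mu J_{\varepsilon-1})\,c_{1/2}+\cdots,\qquad
\mu=\big[(1-Nq')^{-1}N\big]_{\frac12\frac12}.
\end{equation}
The dots denote terms linear in the other $c_j$ and analytic in $\alpha$. The other $t_j$ are linear in $c$ and $t_{1/2}$, with analytic coefficients. So $S$ can be singular only at the zeros of $\Delta=H_\varepsilon-\mu H_{\varepsilon-1}$.

To evaluate $\mu$, we use (\ref{qq}) to write
\[
\mu=N_{\frac12\frac12}+(N_0q'N_0)_{\frac12\frac12}+O(k^{4/3}).
\]
If $X$ is the unit vector $j=\frac12$, then $f_0=1$ and $g_0=0$, and (\ref{RH}) gives
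\[
N_{\frac12\frac12}=\frac k{2\pi}\int_{\rho<1}e^{2\alpha W}d^2x+O(k^2).
\]
Expand $e^{\alpha h}=\sum_{r\ge0}b_rz^{-r}$ and $e^{\alpha\bar h}=\sum_{r\geq0}\tilde b_r\bar z^{-r}$. For $j<0$, Eq.~(\ref{RH}) gives $(N_0)_{j\frac12}=-ib_{n_j+1}$ and $(N_0)_{\frac12j}=i\tilde b_{n_j+1}$. Up to $O(k^2)$, the second term of $\mu$ is then
\[
k\sum_{r\ge1}\frac{b_r\tilde b_r}{2(r-1-\alpha)}=\frac k{2\pi}\int_{\rho>1}\big(e^{2\alpha W}-\rho^{2\alpha}\big)d^2x ,
\]
as one checks by inserting $e^{2\alpha W}=\rho^{2\alpha}e^{\alpha h}e^{\alpha\bar h}$. The two terms combine into
\begin{equation}\label{F}
\mu=kF(\alpha)+O(k^{4/3}),\qquad F(\alpha)=\frac1{2\pi}\int_{\mathbb R^2}\big(e^{2\alpha W}-\rho^{2\alpha}1_{\rho>1}\big)d^2x .
\end{equation}
The function $F$ is analytic for $\re\alpha<-\frac12$, real on the real axis, and unchanged by reflection of $W$. We take $\varepsilon_0$ so small that $|2\varepsilon F|\le\frac12$ for $|\varepsilon|\le2\varepsilon_0$.

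Now put $B_+=J_\varepsilon-\mu J_{\varepsilon-1}$ and $B_-=J_{-\varepsilon}+\mu J_{1-\varepsilon}$. By (\ref{HJ}),
\[
i\sin(\pi\varepsilon)\Delta=B_--e^{-i\pi\varepsilon}B_+ .
\]
The power series show that $B_\pm\neq0$ and that
\[
\frac{B_+}{B_-}=\Big(\frac k2\Big)^{2\varepsilon}\frac{\Gamma(1-\varepsilon)}{\Gamma(1+\varepsilon)}\,(1-2\varepsilon F)\,\big[1+O(k^{1/3})\big].
\]
Since $B_+=B_-$ at $\varepsilon=0$, the Schwarz lemma improves the error to $O(|\varepsilon|k^{1/3})$. Hence $B_+/B_-=e^{-2\varepsilon\Theta}$, where $\Theta$ is analytic and
\begin{equation}\label{Theta}
\Theta(\varepsilon)=L+\kappa\varepsilon+\kappa_2\varepsilon^2+O(\varepsilon^3)+O(k^{1/3}).
\end{equation}
Here $\kappa_2$ is real and, with $\gamma_E$ denoting Euler's constant,
\begin{equation}\label{const}
L=\ln\frac2{pR}-\gamma_E+F(-1),\qquad \kappa=F'(-1)+F(-1)^2 .
\end{equation}
Eqs.~(\ref{S}) and (\ref{one}) now give
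\begin{equation}\label{S11}
S_{\frac12\frac12}=e^{-i\pi\alpha}\,\frac{1-e^{-\varepsilon(2\Theta-i\pi)}}{1-e^{-\varepsilon(2\Theta+i\pi)}} .
\end{equation}

At $\varepsilon=0$ we have $\Delta=B_-(2\Theta+i\pi)/i\pi\ne0$. The zeros of $\Delta$ are therefore the solutions of
\begin{equation}\label{poles}
\varepsilon\,\big(\Theta(\varepsilon)+\tfrac{i\pi}2\big)=i\pi n,\qquad n=\pm1,\pm2,\dots
\end{equation}
At such a point the numerator in (\ref{S11}) is $1-e^{2\pi i\varepsilon}\neq0$, so each solution is a true pole. Substituting (\ref{poles}) in $\alpha=-1+\varepsilon$ gives the exact relation
\begin{equation}\label{mod}
|\alpha|^2=1+\frac{\pi^2n(n-1)-2\pi n\im\Theta}{|\Theta+i\pi/2|^2}.
\end{equation}

Since $\Theta=L+O(1)$, every solution with $|\varepsilon|\le\varepsilon_0$ has $|\varepsilon|\le C|n|/L$. By (\ref{Theta}), it also has $|\im\Theta|\le C|n|/L$. For $n\ne1$ we have $n(n-1)\ge n^2/2$, so these poles satisfy $|\alpha|^2\ge1+\mathrm{const}/L^2$ with a positive constant.

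For $n=1$, the first term in the numerator of (\ref{mod}) vanishes. Rouch\'e's theorem on $|\varepsilon|=\varepsilon_0$, with the comparison function $\varepsilon L-i\pi$, shows that there is exactly one solution. By (\ref{Theta}) and (\ref{poles}) it is
\[
\varepsilon=\frac{i\pi}L+\frac{\pi^2}{2L^2}+O(L^{-3}).
\]
At this point $\im\Theta=\pi\kappa/L+O(L^{-3})$ and $|\Theta+i\pi/2|^2=L^2+O(1)$. Thus $|\alpha|^2=1-2\pi^2\kappa/L^3+O(L^{-5})$.

The nearest pole around $\alpha=+1$ has the same expansion, by reflection. There are no other singularities to consider. Indeed, the points with $|\alpha|^2\le1+\varepsilon_0^2/2$ and $|\alpha\pm1|\geq\varepsilon_0$ satisfy $|\re\alpha|\le1-\varepsilon_0^2/4$, and (\ref{strip}) applies to them. We have reached the third result.

\emph{For every tube, as $pR\to0$, the radius of convergence of the Born series in $\alpha$ is}
\begin{equation}\label{radius}
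\alpha_c=1-\frac{\pi^2\kappa}{L^3}+O(L^{-5}),
\end{equation}
\emph{with $L$ and $\kappa$ given by (\ref{F}) and (\ref{const}). For $|\alpha|<\alpha_c$ the series converges in operator norm to the exact $S$-matrix. For $|\alpha|>\alpha_c$ it diverges in at least one of the waves $j=\pm\frac12$.}

For the shell of \cite{hagen95}, $F=\frac12$ and $\kappa=\frac14$. For a uniform field, $F=(1-\exp(-\alpha))/2\alpha$ and $\kappa=\frac14[(\exp(1)-1)^2-2]$. In both cases the series begins to diverge slightly below one flux quantum.

The opposite behaviour also occurs. Take two concentric shells, the inner one carrying a fraction $\theta<1$ of the flux. As the inner radius tends to zero, $F\to1/(2+2\theta\alpha)$ and $\kappa\to(1-2\theta)/[4(1-\theta)^2]$, which is negative for $\theta>\frac12$.

\section{Concluding Remarks}
The two spin-flip operators of \cite{shik} organize the entire Born series. Their difference is a pure gauge, and this fixes the share of each of the $n+1$ channels of order $n$ to be $2^{-n}\binom n{n_+}$. Each channel is finite, although the individual orderings of the vertices need not be. The law holds for a tube of any shape and at any energy. It refers to the Coulomb gauge, in which the splitting (\ref{V}) is defined.

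For a thin tube, every Born term tends to that of the ideal line, and the limiting series (\ref{closed}) converges for all $\alpha$. This convergence is misleading beyond one flux quantum. For $-1-\varepsilon_0\le\alpha<-1$, Eq.~(\ref{S11}) gives $S_{\frac12\frac12}\to e^{+i\pi\alpha}$ as $R\to0$, whereas the termwise limits sum to $e^{-i\pi\alpha}$. By (\ref{strip}) and (\ref{radius}), summation and the limit $R\to0$ may be interchanged for every $|\alpha|<1$, and the series diverges for every fixed $|\alpha|>1$ once $R$ is small. The limiting threshold depends on the net flux alone, however strong the local field may be. The shape of the tube enters only at order $L^{-3}$.

Eq.~(\ref{radius}) is an asymptotic statement for small $pR$. For general $pR$, Section~\ref{sec4} shows that the radius of convergence is positive, but does not determine it.

\begin{thebibliography}{99}
\bibitem{ahar59} Y. Aharonov and D. Bohm, Phys. Rev. \textbf{115}, 485 (1959).
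\bibitem{feinberg} E. L. Feinberg, Sov. Phys. Usp. \textbf{5}, 753 (1963).
\bibitem{corinaldesi} E. Corinaldesi and F. Rafeli, Am. J. Phys. \textbf{46}, 1185 (1978).
\bibitem{vera} F. Vera and I. Schmidt, Phys. Rev. D \textbf{42}, 3591 (1990).
\bibitem{shikpak} M. S. Shikakhwa and N. K. Pak, \emph{Partial wave analysis of the first order Born amplitude of a Dirac particle in an Aharonov-Bohm potential}, hep-th/0302169.
\bibitem{boz} M. Boz and N. K. Pak, \emph{Consistency of the Born approximation for the spin-1/2 Aharonov-Bohm scattering}, hep-th/0004162.
\bibitem{hagen95} C. R. Hagen, Phys. Rev. D \textbf{52}, 2466 (1995), hep-th/9503032.
\bibitem{comtet} A. Comtet, S. Mashkevich and S. Ouvry, \emph{Magnetic moment and perturbation theory with singular magnetic fields}, cond-mat/9412078.
\bibitem{mashkevich} S. Mashkevich, \emph{Finite-size anyons and perturbation theory}, hep-th/9511004.
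\bibitem{hagen90} C. R. Hagen, Phys. Rev. Lett. \textbf{64}, 503 (1990).
\bibitem{tamura03} H. Tamura, \emph{Resolvent convergence in norm for Dirac operator with Aharonov-Bohm field}, J. Math. Phys. \textbf{44}, 2967 (2003).
\bibitem{tamura04} H. Tamura, \emph{Scattering of Dirac particles by electromagnetic fields with small support in two dimensions and effect from scalar potentials}, Ann. Henri Poincar\'e \textbf{5}, 477 (2004).
\bibitem{shik} M. S. Shikakhwa, \emph{Dirac particle in an Aharonov-Bohm potential: The structure of the first order S-matrix}, hep-th/0405207.
\bibitem{albeed} A. Albeed and M. S. Shikakhwa, \emph{The spin interaction of a Dirac particle in an Aharonov-Bohm potential in first order scattering}, hep-th/0408093.
\bibitem{albaid} M. S. Shikakhwa and A. Albaid, \emph{SU(2) symmetry and conservation of helicity for a Dirac particle in a static magnetic field at first order}, arXiv:0711.1583.
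\bibitem{casher} Y. Aharonov and A. Casher, Phys. Rev. A \textbf{19}, 2461 (1979).
\bibitem{agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 151 (1975).
\bibitem{stein} E. M. Stein and G. Weiss, J. Math. Mech. \textbf{7}, 503 (1958).
\end{thebibliography}
\end{document}
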